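# Supersymmetric cosets as semi-infinite cohomology at all levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutzig, Suh and Yoon realized the super coset model of a pair $\mathfrak h\subset\mathfrak g$ as a relative supersymmetric semi-infinite cohomology. They assume that $\mathfrak h$ is a sum of a reductive Lie algebra and copies of $\mathfrak{osp}(1|2m)$, and that its levels are irrational. We remove both hypotheses for all quadratic Lie algebras, and at all levels for a class of Lie superalgebras that includes $\mathfrak{gl}(m|1)$ and $\mathfrak{osp}(2|2m)$. In these cases the character of the coset is independent of the level. For arbitrary quadratic Lie superalgebras, we remove both hypotheses from the degree-zero statement and from the Kazama–Suzuki $N=2$ theorem. Higher cohomology can occur in the super case, already for $\mathfrak{so}(3)\subset\mathfrak{osp}(3|2)$.

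## 1. Introduction

We work over $\mathbb C$. A *form* on a finite-dimensional Lie superalgebra $\mathfrak a$ is an even, supersymmetric, invariant bilinear form $\kappa$. If $\kappa$ is nondegenerate, $\mathfrak a$ is *quadratic*. Let $V_s^\kappa(\mathfrak a)$ be the super-affine vertex algebra. It is generated by currents $x$ of weight $1$ and their partners $\bar x$ of weight $\frac12$, for $x\in\mathfrak a$. For simple $\mathfrak a$ one writes $\kappa=(k+h^\vee)(\cdot|\cdot)$, so nondegeneracy means that the level $k$ is noncritical.

A *quadratic pair* is a quadratic Lie superalgebra $(\mathfrak g,\kappa)$ with a subalgebra $\mathfrak h$ on which $\kappa$ is nondegenerate. Put
$$
\mathrm{Com}(\mathfrak g,\mathfrak h)=\mathrm{Com}\big(V_s^\kappa(\mathfrak h),V_s^\kappa(\mathfrak g)\big).
$$
For a $V_s^\kappa(\mathfrak h)$-module $A$, let
$$
\mathcal H^n(A)=H^{\frac\infty2+n}_{s,\mathrm{rel}}\big(\mathfrak h,\,A\otimes V_s^{-\kappa}(\mathfrak h)\big)
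$$
be the relative supersymmetric semi-infinite cohomology of [CSY], recalled in §2. Write $\mathcal H^n(\mathfrak g,\mathfrak h)=\mathcal H^n(V_s^\kappa(\mathfrak g))$. We ask when
$$
\mathcal H^n(\mathfrak g,\mathfrak h)\cong\delta_{n,0}\,\mathrm{Com}(\mathfrak g,\mathfrak h)\qquad\text{for all }n\in\mathbb Z. \tag{$*$}
$$

### Previous results

Creutzig, Suh and Yoon [CSY, Theorem 1.1] prove $(*)$ under two hypotheses:

* $\mathfrak h$ is a direct sum of a reductive Lie algebra and superalgebras $\mathfrak{osp}(1|2m)$;
* every simple summand of $\mathfrak h$ has irrational level.

Their proof rests on the irrational-level computation in [CLNS, Theorem 3.3]. Under the same hypotheses and the Kazama–Suzuki condition, they obtain an $N=2$ structure on the coset [CSY, Corollary 1.4]. For Lie algebras that structure goes back to [KS, FS], and a super version based on Manin triples is in [CRS]. The comparison of BRST and coset constructions originates in physics; see [HR, FS].

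For a simple Lie algebra $\mathfrak h$, positivity of the Casimir operator gives more information. The functor of $\mathfrak h[t]$-invariants is exact when $k+h^\vee>0$ [ACKLS, Lemma 4.1]. Affine cosets have their generic size when $k+h^\vee\notin\mathbb Q_{\le0}$ [CL, Corollary 6.7]. These arguments do not reach negative rational $k+h^\vee$.

### New results

We need three definitions.

* A quadratic Lie superalgebra is of *nilpotent type* if it has a nilpotent ideal $\mathfrak n$ with $\mathfrak n^\perp\subset\mathfrak n$. Examples are abelian algebras and $\mathfrak{gl}(1|1)$.
* *Basic* means a simple Lie algebra or a basic classical simple Lie superalgebra. A basic quadratic algebra is *positive* if $\kappa(\alpha,\alpha)\in\mathbb Q_{>0}$ for some even root $\alpha$. It is *negative* if $\kappa(\alpha,\alpha)\in\mathbb Q_{<0}$ for some even root $\alpha$. It may be both, or neither.
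* A quadratic Lie superalgebra is *tame* if it is an orthogonal sum of ideals, each of which is of nilpotent type, a simple Lie algebra, $\mathfrak{osp}(1|2m)$, $\mathfrak{osp}(2|2m)$, or $\mathfrak{sl}(m|1)$ with $m\ge2$. There is no condition on the levels.

**Theorem A.** *The isomorphism $(*)$ holds for a quadratic pair in each of the following cases.*

1. *$\mathfrak g$ is a Lie algebra. Nothing further is assumed about $\mathfrak g$, $\mathfrak h$ or $\kappa$.*
2. *$\mathfrak g$ and $\mathfrak h$ are tame.*
3. *$\mathfrak g$ is arbitrary, and $\mathfrak h$ is an orthogonal sum of ideals of nilpotent type and basic ideals that are not negative.*
4. *$\mathfrak h$ is arbitrary, and $\mathfrak g$ is an orthogonal sum of ideals of nilpotent type and basic ideals that are not positive.*

Case 3 alone strictly contains [CSY, Theorem 1.1]. Cases 1 and 2 include negative rational levels, summands with levels of opposite signs, and non-reductive algebras.

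**Corollary B.** *Let $\mathfrak p=\mathfrak h^\perp$. Let $L_-\mathfrak p$ consist of a copy of $\mathfrak p$ in each weight $1,2,\dots$ and a parity-reversed copy in each weight $\frac12,\frac32,\dots$. Whenever $(*)$ holds,*
$$
\dim\mathrm{Com}(\mathfrak g,\mathfrak h)_j=\dim S(L_-\mathfrak p)^{\mathfrak h}_j\qquad\text{for every weight }j .
$$
*In particular, in cases 1 and 2 the cosets for the forms $t\kappa$, $t\in\mathbb C^\times$, all have the same character.*

The *Kazama–Suzuki condition* asks for a decomposition $\mathfrak h^\perp=\mathfrak t^+\oplus\mathfrak t^-$ with $\kappa(\mathfrak t^\pm,\mathfrak t^\pm)=0$ and $[\mathfrak t^\pm,\mathfrak h\oplus\mathfrak t^\pm]\subset\mathfrak t^\pm$. Choose homogeneous bases $y_a$ of $\mathfrak t^+$ and $y^a$ of $\mathfrak t^-$ with $\kappa(y_a,y^b)=\delta_{ab}$. Let $G_{\mathfrak a}\in V_s^\kappa(\mathfrak a)$ denote the Kac–Todorov superconformal vector [KT].

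**Theorem C.** *For every quadratic pair, $\mathcal H^n(\mathfrak g,\mathfrak h)=0$ for $n<0$, and $\mathcal H^0(\mathfrak g,\mathfrak h)\cong\mathrm{Com}(\mathfrak g,\mathfrak h)$ as vertex algebras. If the Kazama–Suzuki condition holds, then*
$$
G=G_{\mathfrak g}-G_{\mathfrak h},\qquad U=\sum_a(-1)^{p(y_a)}\big(:\!\bar y^a\bar y_a\!:+[y_a,y^a]\big)
$$
*lie in $\mathrm{Com}(\mathfrak g,\mathfrak h)$ and define an $N=2$ superconformal structure on it.*

The last theorem shows that some restriction is necessary for superalgebras. It also gives the exact condition on $(\mathfrak h,\kappa)$ for vanishing with all coefficients. Modules are graded as in §2.

**Theorem D.**

1. *Let $\mathfrak g=\mathfrak{osp}(3|2)$ and $\mathfrak h=\mathfrak{so}(3)$, and let $\kappa$ be half the Killing form of $\mathfrak g$. Then $\mathcal H^1(\mathfrak g,\mathfrak h)\ne0$, and the formula of Corollary B fails.*
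2. *For a quadratic Lie superalgebra $(\mathfrak h,\kappa)$, the following are equivalent:*
   * *(a) $V_s^{-\kappa}(\mathfrak h)$ is simple;*
   * *(b) $\mathcal H^n(A)=0$ for all $n\neq0$ and all $V_s^\kappa(\mathfrak h)$-modules $A$;*
   * *(c) $\mathcal H^1(V_s^\kappa(\mathfrak g))=0$ for every $\mathfrak g\supset\mathfrak h$ with a possibly degenerate form extending $\kappa$.*

We do not classify all quadratic pairs of superalgebras that satisfy $(*)$.

**Method.** We use two classical tools: the semi-infinite Shapiro lemma (compare [V]) and the filtration argument of Frenkel–Garland–Zuckerman [FGZ]. Since taking $\mathfrak h$-invariants need not be exact, we prove both with $\mathfrak h$-equivariant homotopies.

The main new step is in §5. Neither $V_s^\kappa(\mathfrak g)$ nor $V_s^{-\kappa}(\mathfrak h)$ need be cofree over the positive modes of $\mathfrak h$. However, positivity of the Dynkin index forces their tensor product to be cofree.

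## 2. The relative complex

The Koszul sign rule is in force, $S$ and $\Lambda$ are taken in the super sense, and duals are graded duals.

The modes $x_m=x_{(m)}$ for $m\in\mathbb Z$ and $\bar x_r=\bar x_{(r-1/2)}$ for $r\in\mathbb Z+\frac12$ represent a central extension of a graded Lie superalgebra
$$
L\mathfrak a=L_-\mathfrak a\oplus\mathfrak a\oplus L_+\mathfrak a ,
$$
split according to the sign of the index. Put $P\mathfrak a=\mathfrak a\oplus L_+\mathfrak a$. The central term vanishes on $P\mathfrak a$ and on $L_-\mathfrak a\oplus\mathfrak a$.

All coefficient modules are graded by a *weight* in $\frac12\mathbb Z_{\ge0}$, with finite-dimensional weight spaces. A mode of index $r$ lowers the weight by $r$. A $P\mathfrak a$-module $X$ induces a $V_s^\kappa(\mathfrak a)$-module $\mathrm{Ind}^\kappa X=U(L_-\mathfrak a)\otimes X$. In particular $V_s^\kappa(\mathfrak a)=\mathrm{Ind}^\kappa\mathbb C$.

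We now write the complex of [CSY, §5] in modes. Let $e_\alpha$ be a homogeneous basis of $L\mathfrak h$, with structure constants $f_{\alpha\beta}^\gamma$. The ghost fields $D\phi_i,\phi_i$ have modes $b_\alpha$, and the ghost fields $\phi^i,D\phi^i$ have the dual modes $c^\alpha$. The ghost vacuum is killed by $b_\alpha$ for $e_\alpha\in P\mathfrak h$, and by $c^\alpha$ for $e_\alpha\in L_-\mathfrak h$. For a $V_s^0(\mathfrak h)$-module $M$, the differential is the usual semi-infinite differential of $L\mathfrak h$:
$$
d=\sum\pm\, e_\alpha c^\alpha+\tfrac12\sum\pm f^\gamma_{\alpha\beta}:\!c^\alpha c^\beta b_\gamma\!: .
$$
The relative subcomplex consists of the $\mathfrak h$-invariant vectors killed by all $b_\alpha$ with $e_\alpha\in\mathfrak h$. It equals
$$
C_{\rm rel}(M)=\big(M\otimes\Lambda(L_+\mathfrak h)^*\otimes B\big)^{\mathfrak h},\qquad B=\Lambda(L_-\mathfrak h),
$$
with $\Lambda^p\otimes\Lambda^q$ in degree $p-q$. Its weight spaces are finite-dimensional and preserved by $d$. Denote its cohomology by $H^\bullet_{\rm rel}(M)$.

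Terms of $d$ containing $b_\alpha$ with $e_\alpha\in\mathfrak h$ kill this subcomplex. Terms containing $c^\alpha$ with $e_\alpha\in\mathfrak h$ sum to zero on it, because it is preserved by $d$ and contains no such ghosts. Hence $d=d_++d_-+d'$ on $C_{\rm rel}(M)$, where:

* $d_+$ is the Chevalley–Eilenberg differential of $C^\bullet(L_+\mathfrak h,M)$. It does not touch $B$.
* $d_-$ is the homology differential of $C_\bullet(L_-\mathfrak h,M)$. It lowers the exterior degree of $B$ and does not raise the weight of $B$.
* $d'$ consists of the cubic terms in which one of $e_\alpha,e_\beta$ is a positive mode and the other is a negative mode. It removes a factor of $B$ and inserts at most one factor, of smaller weight. It does not touch $M$.

For a $P\mathfrak h$-module $X$, put $K^\bullet(X)=C^\bullet(L_+\mathfrak h,X)^{\mathfrak h}$. This complex lies in degrees $\ge0$, and $H^0K(X)=X^{P\mathfrak h}$.

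**Lemma 2.1.** *For $\mathfrak n=L_\pm\mathfrak h$, the complex $C_\bullet(\mathfrak n,U(\mathfrak n))$ has an $\mathfrak h$-equivariant contracting homotopy in every nonzero weight.*

*Proof.* Symmetrization identifies the complex equivariantly with $\Lambda(\mathfrak n)\otimes S(\mathfrak n)$. The differential becomes $\delta=\delta_0+\delta_1$, where $\delta_0$ is the Koszul differential and $\delta_1$ lowers the total number of factors. Let $\eta$ be the usual equivariant Koszul homotopy, so that $[\delta_0,\eta]$ counts factors.

In nonzero weight, $T=[\delta,\eta]$ is triangular with positive diagonal entries, hence invertible. It commutes with $\delta$ and $\mathfrak h$. So $\eta T^{-1}$ is the required homotopy. ∎

**Lemma 2.2 (Shapiro lemma).** *Let $A$ be a $V_s^\kappa(\mathfrak h)$-module and $X$ a $P\mathfrak h$-module. The inclusion*
$$
K^\bullet(A\otimes X)\hookrightarrow C_{\rm rel}(A\otimes\mathrm{Ind}^{-\kappa}X)
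$$
*is a quasi-isomorphism.*

*Proof.* Write $\mathrm{Ind}^{-\kappa}X=U(L_-\mathfrak h)\otimes X$. Let $w$ be the weight of the factor $U(L_-\mathfrak h)$ plus the weight of the factor $B$. The action of $\mathfrak h$ preserves $w$.

For $e\in L_+\mathfrak h$, the vector $e(u\otimes x)$ equals $\pm u\otimes ex$ plus terms of smaller $U(L_-\mathfrak h)$-weight. Both $d'$ and the part of $d_-$ acting on $A$ lower $w$. So $d$ does not raise $w$, and the associated graded complex is
$$
\big(C^\bullet(L_+\mathfrak h,A\otimes X)\otimes C_\bullet(L_-\mathfrak h,U(L_-\mathfrak h))\big)^{\mathfrak h}.
$$
By Lemma 2.1 it is contractible for $w>0$. The part $w=0$ is the subcomplex $K^\bullet(A\otimes X)$. The filtration is finite in each weight, so the lemma follows. ∎

Taking $X=\mathbb C$ gives
$$
\mathcal H^\bullet(A)\cong H^\bullet K(A). \tag{1}
$$

### Proof of Theorem C

By (1), $\mathcal H^n(\mathfrak g,\mathfrak h)=0$ for $n<0$, and
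$$
\mathcal H^0(\mathfrak g,\mathfrak h)\cong V_s^\kappa(\mathfrak g)^{P\mathfrak h}=\mathrm{Com}(\mathfrak g,\mathfrak h).
$$
The isomorphism is induced by $v\mapsto v\otimes|0\rangle\otimes|0\rangle$, so it respects the vertex algebra structures.

For the last assertion we use [CSY, Corollary 6.7]. It states that, if the Kazama–Suzuki condition holds and $\mathfrak h$ is unimodular, then two explicit degree-zero relative cocycles $G_{\mathcal C},U_{\mathcal C}$ induce an $N=2$ structure on $\mathcal H^\bullet(\mathfrak g,\mathfrak h)$. Unimodularity is automatic here: each $\operatorname{ad}x$ preserves a nondegenerate form on $\mathfrak h$, so it has supertrace zero. We therefore get an $N=2$ structure on $\mathcal H^0\cong\mathrm{Com}(\mathfrak g,\mathfrak h)$.

To identify it, let $G^0_{\mathcal C},U^0_{\mathcal C}$ be the corresponding cocycles for the pair $(\mathfrak h,\mathfrak h)$, with $\mathfrak t^\pm=0$. The relative complex of that pair is a subcomplex of ours. The definitions in [CSY, §§4, 6] give
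$$
G_{\mathcal C}=G+G^0_{\mathcal C},\qquad U_{\mathcal C}=U+U^0_{\mathcal C}.
$$
Now $\mathcal H^0(\mathfrak h,\mathfrak h)$ is the centre of $V_s^\kappa(\mathfrak h)$. This centre is $\mathbb C$, because the weight grading comes from a conformal vector. Hence $G^0_{\mathcal C}$ and $U^0_{\mathcal C}$, which have positive weight, are exact. So $G$ and $U$ are relative cocycles lying in $V_s^\kappa(\mathfrak g)$. They therefore belong to the coset, and they represent $G_{\mathcal C}$ and $U_{\mathcal C}$. ∎

## 3. Cofree modules

Call a $P\mathfrak h$-module $X$ *cofree* if it is coinduced from a graded $\mathfrak h$-module $Y$. Equivalently, there is a graded $\mathfrak h$-map $p:X\to Y$ for which
$$
X\longrightarrow U(L_+\mathfrak h)^*\otimes Y,\qquad x\longmapsto\big(u\mapsto \pm p(ux)\big), \tag{2}
$$
is bijective. For any $\mathfrak a$, let $\mathcal O(\mathfrak a)=U(L_+\mathfrak a)^*$ be the $P\mathfrak a$-module coinduced from $\mathbb C$.

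**Lemma 3.1.**

1. *If $X$ is cofree and $X'$ is any $P\mathfrak h$-module, then $X\otimes X'$ is cofree.*
2. *Let $\varphi:\mathfrak h\to\mathfrak a$ be a homomorphism that is split injective as a map of $\mathfrak h$-modules. Then $\mathcal O(\mathfrak a)$ is cofree over $P\mathfrak h$.*
3. *If $X$ is coinduced from $Y$, the cohomology of $K^\bullet(X)$ is $Y^{\mathfrak h}$, in degree $0$.*
4. *If a $V_s^0(\mathfrak h)$-module $M$ is cofree over $P\mathfrak h$, then $H^n_{\rm rel}(M)=0$ for $n>0$.*

*Proof.* (1) Use $p\otimes\mathrm{id}:X\otimes X'\to Y\otimes X'$, and filter $X'$ by weight. The algebra $L_+\mathfrak h$ acts trivially on the associated graded of $X'$. So the map (2) is bijective on the associated graded, hence bijective.

(2) Write $\mathfrak a=\varphi(\mathfrak h)\oplus\mathfrak q$ as $\mathfrak h$-modules. Let $Z\subset U(L_+\mathfrak a)$ be the symmetrization of $S(L_+\mathfrak q)$, which is $\mathfrak h$-stable. By the PBW theorem, multiplication $Z\otimes U(L_+\mathfrak h)\to U(L_+\mathfrak a)$ is bijective. Take $p$ to be the restriction map $\mathcal O(\mathfrak a)\to Z^*$.

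(3) The complex $C^\bullet(L_+\mathfrak h,X)$ is the tensor product of $Y$ with the dual of the complex in Lemma 2.1. It is therefore $\mathfrak h$-equivariantly homotopy equivalent to $Y$, placed in degree $0$.

(4) Filter $C_{\rm rel}(M)$ by the weight of $B$ plus the exterior degree of $B$. Both $d_-$ and $d'$ strictly lower this quantity. The associated graded complex is $(C^\bullet(L_+\mathfrak h,M)\otimes B)^{\mathfrak h}$, with differential $d_+$. By the homotopy equivalence in (3), its cohomology is $(Y\otimes B)^{\mathfrak h}$, where $M$ is coinduced from $Y$. This lies in degrees $\le0$. The filtration is finite in each weight, which proves the claim. ∎

## 4. Simple vacuum modules

Let $(\mathfrak a,\kappa)$ be quadratic. Projection onto weight zero induces a $P\mathfrak a$-map
$$
\theta:V_s^\kappa(\mathfrak a)\to\mathcal O(\mathfrak a).
$$
A *singular vector* is a nonzero vector of positive weight that is killed by $L_+\mathfrak a$.

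**Lemma 4.1.** *The following are equivalent: $V_s^\kappa(\mathfrak a)$ is simple; it has no singular vector; $\theta$ is bijective.*

*Proof.* Since there is a conformal vector, ideals are the same as submodules, and they are graded. A vector of lowest weight in a nonzero proper ideal is singular. Conversely, a singular vector generates a submodule contained in positive weights.

The kernel of $\theta$ is a graded $P\mathfrak a$-submodule. It contains every singular vector and vanishes in weight zero. So it is nonzero exactly when a singular vector exists. Finally, the source and target of $\theta$ have weight spaces of equal dimensions. ∎

We use the Kac–Todorov decomposition ([KT]; see [CSY, §7] for this generality):
$$
V_s^\kappa(\mathfrak a)\cong V^{\kappa-\frac12\mathrm{Kil}}(\mathfrak a)\otimes\mathcal F(\bar{\mathfrak a}),\qquad x=\tilde x+\nu(x). \tag{3}
$$
Here $\mathrm{Kil}$ is the Killing form. The first factor is the ordinary affine vertex algebra, with currents $\tilde x$. The second is the free-field algebra generated by the $\bar x$, and it contains $\nu(x)$.

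A vector killed by all $\bar x_r$ with $r>0$ lies in the first factor. So the singular vectors of $V_s^\kappa(\mathfrak a)$ are those of that factor. By the Sugawara formula, a singular vector $v$ of weight $n$ satisfies $\Omega v=2nv$, where $\Omega$ is the Casimir element of $\kappa$. Each weight space of the affine factor is a sum of direct summands of tensor powers of $\mathfrak a$. Therefore:

> (†) If $\Omega$ has no positive rational eigenvalue on any $\mathfrak a^{\otimes r}$, then $V_s^\kappa(\mathfrak a)$ is simple.

We also use the following consequence of the Gorelik–Kac simplicity criteria [GK, Theorems 0.2.1, 0.2.2, 0.2.4]. Their parameter $k_\alpha$ is our $1/\kappa(\alpha,\alpha)$.

> (GK) Let $\mathfrak a$ be a simple Lie algebra, $\mathfrak{osp}(1|2m)$, $\mathfrak{osp}(2|2m)$, $\mathfrak{sl}(m|1)$ with $m\ge 2$, or $D(2,1;a)$. If $\kappa$ is nondegenerate and $(\mathfrak a,\kappa)$ is not positive, then $V^{\kappa-\frac12\mathrm{Kil}}(\mathfrak a)$ is simple.

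For simple Lie algebras this is also immediate from (†).

**Lemma 4.2.** *If $\mathfrak a$ is an orthogonal sum of ideals of nilpotent type and basic ideals that are not positive, then $V_s^\kappa(\mathfrak a)$ is simple.*

*Proof.* The map $\theta$ of an orthogonal sum is the tensor product of the maps of the summands. By Lemma 4.1 it suffices to treat one summand.

Suppose $\mathfrak n$ is a nilpotent ideal with $\mathfrak n^\perp\subset\mathfrak n$. It acts nilpotently on $\mathfrak a^{\otimes r}$, so it kills every simple subquotient. Extend a homogeneous basis of $\mathfrak n$ to one of $\mathfrak a$. The vectors dual to the added basis vectors lie in $\mathfrak n^\perp\subset\mathfrak n$. Thus every term of $\Omega$ has a factor in $\mathfrak n$. So $\Omega$ is nilpotent on $\mathfrak a^{\otimes r}$, and (†) applies.

Suppose $\mathfrak a$ is basic and not positive. If it is listed in (GK), we are done. Otherwise it is $\mathfrak{sl}(m|n)$ or $\mathfrak{psl}(n|n)$ with $m,n\geq2$, $\mathfrak{osp}(m|2n)$ with $m\ge3$, $F(4)$, or $G(3)$. In these cases all inner products of roots are rational multiples of one number $z$, and the norms of even roots include both positive and negative multiples of $z$. Since $\mathfrak a$ is not positive, $z\notin\mathbb Q$.

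The eigenvalues of $\Omega$ on tensor powers have the form $\kappa(\lambda,\lambda+2\rho)$ with $\lambda$ in the root lattice. They lie in $\mathbb Qz$, so (†) applies again. ∎

**Lemma 4.3.** *Every quadratic Lie algebra $\mathfrak a$ is tame.*

*Proof.* A simple ideal is complemented by its centralizer, since its derivations are inner. The two are orthogonal, since a simple ideal is perfect. Splitting off simple ideals, we may assume that $\mathfrak a$ has none.

Let $\mathfrak r$ be the radical and $\mathfrak n$ the largest nilpotent ideal. Since $[\mathfrak a,\mathfrak r]\subset\mathfrak n$, we have
$$
\mathfrak n^\perp\subset[\mathfrak a,\mathfrak r]^\perp=\mathfrak c,
$$
where the ideal $\mathfrak c$ is the centralizer of $\mathfrak r$. The radical of $\mathfrak c$ is $\mathfrak c\cap\mathfrak r$, which is central in $\mathfrak c$. So $\mathfrak c$ is reductive, and $[\mathfrak c,\mathfrak c]$ is a semisimple ideal of $\mathfrak a$. Its simple summands would be ideals of $\mathfrak a$, so it is zero. Thus $\mathfrak c$ is an abelian ideal, and $\mathfrak n^\perp\subset\mathfrak c\subset\mathfrak n$. ∎

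## 5. The vanishing theorem

**Proposition 5.1.** *Let $(\mathfrak g,\mathfrak h)$ be a quadratic pair. Let $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2$ and $\mathfrak h=\mathfrak h_1\oplus\mathfrak h_2$ be orthogonal decompositions into ideals, not assumed compatible with each other. Let $\pi_i:\mathfrak g\to\mathfrak g_i$ be the projections. Suppose that*

* *$V_s^\kappa(\mathfrak g_1)$ and $V_s^{-\kappa}(\mathfrak h_1)$ are simple, and*
* *the form $\beta(x,y)=\kappa(\pi_1x,\pi_1y)$ is nondegenerate on $\mathfrak h_2$.*

*Then $(*)$ holds.*

*Proof.* Put $\mathfrak a=\mathfrak g_1\oplus\mathfrak h_1$. Define a homomorphism $\varphi:\mathfrak h\to\mathfrak a$ by $\varphi(x)=(\pi_1x,x_1)$, where $x=x_1+x_2$ with $x_i\in\mathfrak h_i$. We first show that $\varphi$ splits as a map of $\mathfrak h$-modules.

Define $\psi:\mathfrak g_1\to\mathfrak h_2$ by
$$
\beta(\psi y,z)=\kappa(y,\pi_1z)\qquad\text{for all }z\in\mathfrak h_2 .
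$$
Both pairings are $\mathfrak h$-invariant, so $\psi$ is an $\mathfrak h$-map. Also $\psi\pi_1$ is the identity on $\mathfrak h_2$. The composite of $\varphi$ with the $\mathfrak h$-map $(y,z)\mapsto\psi y+z$ is therefore
$$
x_1+x_2\longmapsto x_1+(x_2+\psi\pi_1x_1).
$$
This is invertible, so $\varphi$ is split injective.

By Lemma 4.1, there is an isomorphism of $P\mathfrak h$-modules
$$
V_s^\kappa(\mathfrak g)\otimes V_s^{-\kappa}(\mathfrak h)\cong\mathcal O(\mathfrak a)\otimes\big(V_s^\kappa(\mathfrak g_2)\otimes V_s^{-\kappa}(\mathfrak h_2)\big),
$$
where $P\mathfrak h$ acts on $\mathcal O(\mathfrak a)$ through $\varphi$. This module is cofree by Lemma 3.1(2) and (1). Hence $\mathcal H^n(\mathfrak g,\mathfrak h)=0$ for $n>0$ by Lemma 3.1(4). Theorem C handles $n\le0$. ∎

### Proof of Theorem A

For case 3, take $\mathfrak g_1=0$ and $\mathfrak h_1=\mathfrak h$. For case 4, take $\mathfrak g_1=\mathfrak g$ and $\mathfrak h_1=0$. In both cases Lemma 4.2 shows that Proposition 5.1 applies. Case 1 follows from case 2 by Lemma 4.3.

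For case 2, fix decompositions of $\mathfrak g$ and $\mathfrak h$ as in the definition of tameness. Let $\mathfrak g_2$ be the sum of the positive simple summands of $\mathfrak g$. Let $\mathfrak h_2$ be the sum of the negative simple summands of $\mathfrak h$. Let $\mathfrak g_1$ and $\mathfrak h_1$ be the sums of the remaining summands. By Lemma 4.2, $V_s^\kappa(\mathfrak g_1)$ and $V_s^{-\kappa}(\mathfrak h_1)$ are simple. It remains to show that $\beta$ is nondegenerate on $\mathfrak h_2$.

For each simple algebra $\mathfrak b$ in the definition of tameness, $\mathfrak b^\natural=[\mathfrak b_{\bar0},\mathfrak b_{\bar0}]$ is a simple Lie algebra. Moreover $\mathfrak b$ is positive (respectively negative) exactly when $\kappa|_{\mathfrak b^\natural}$ is a positive (respectively negative) rational multiple of the Killing form of $\mathfrak b^\natural$.

Let $\mathfrak b$ be a simple summand of $\mathfrak h_2$, and let $\mathfrak e$ be a simple summand of $\mathfrak g_2$. Projection onto $\mathfrak e$ maps $\mathfrak b^\natural$ into $\mathfrak e^\natural$. The Killing form of $\mathfrak e^\natural$ pulls back to the trace form of a finite-dimensional representation of $\mathfrak b^\natural$. Such a trace form is a nonnegative rational multiple of the Killing form of $\mathfrak b^\natural$.

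Summing over $\mathfrak e$, the form $\pi_2^*\kappa$ restricts on $\mathfrak b^\natural$ to a nonnegative multiple of the Killing form. The form $\kappa$ restricts to a negative multiple. Hence
$$
\beta=\kappa-\pi_2^*\kappa
$$
restricts to a strictly negative multiple. So $\beta$ is a nonzero invariant form on the simple algebra $\mathfrak b$, and is nondegenerate there. Distinct simple summands of $\mathfrak h_2$ are $\beta$-orthogonal, because they commute and are perfect. Thus $\beta$ is nondegenerate on $\mathfrak h_2$. ∎

### Proof of Corollary B

The PBW theorem and the form $\kappa$ give isomorphisms of graded $\mathfrak h$-modules
$$
V_s^\kappa(\mathfrak g)\cong S(L_-\mathfrak p)\otimes S(L_-\mathfrak h),\qquad (L_+\mathfrak h)^*\cong L_-\mathfrak h .
$$
Therefore
$$
K^n(V_s^\kappa(\mathfrak g))\cong\big(S(L_-\mathfrak p)\otimes S(L_-\mathfrak h)\otimes\Lambda^n(L_-\mathfrak h)\big)^{\mathfrak h}.
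$$
The Euler characteristic does not depend on the differential, so we may compute it using the Koszul differential on the last two factors. That Koszul complex is equivariantly homotopy equivalent to $\mathbb C$. With (1), this gives, for every quadratic pair,
$$
\sum_n(-1)^n\dim\mathcal H^n(\mathfrak g,\mathfrak h)_j=\dim S(L_-\mathfrak p)_j^{\mathfrak h}. \tag{4}
$$
Under $(*)$, the left side is $\dim\mathrm{Com}(\mathfrak g,\mathfrak h)_j$. Rescaling $\kappa$ changes neither the right side nor tameness. ∎

## 6. Sharpness

### Proof of Theorem D(1)

The Killing form of $\mathfrak g=\mathfrak{osp}(3|2)$ is nondegenerate. We have $\mathfrak p=\mathfrak{sp}(2)\oplus\mathfrak g_{\bar1}$, where $\mathfrak h$ acts trivially on $\mathfrak{sp}(2)$ and $\mathfrak g_{\bar1}=\mathbb C^3\otimes\mathbb C^2$. Hence $\kappa|_{\mathfrak h}=-\frac12\mathrm{Kil}_{\mathfrak h}$. So $(\mathfrak g,\mathfrak h)$ is a quadratic pair, and $\mathfrak h\cong\mathfrak{sl}_2$ has $k+h^\vee=-2$.

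Let $\sigma$ be the automorphism of $\mathfrak g$ equal to $1$ on $\mathfrak g_{\bar0}$ and $-1$ on $\mathfrak g_{\bar1}$. It acts on $K^\bullet(V_s^\kappa(\mathfrak g))$. Let $N^\bullet$ be the direct summand of weight $\frac32$ on which $\sigma=-1$. Each monomial in $N^\bullet$ has a factor from $\mathfrak g_{\bar1}$, and every factor has weight at least $\frac12$. So $N^\bullet$ lies in degrees $0,1,2$.

*The Euler characteristic of $N^\bullet$ is zero.* The proof of (4) respects $\sigma$. So we must count the $\mathfrak h$-invariants in $S(L_-\mathfrak p)_{3/2}$ with $\sigma=-1$. The relevant monomials have one or three factors from $\mathfrak g_{\bar1}$.

* Those with one such factor span copies of $\mathbb C^3$, which has no invariants.
* Those with three span the ordinary symmetric cube $S^3(\mathbb C^3\otimes\mathbb C^2)$, since weight $\frac12$ reverses parity. The only invariant in $(\mathbb C^3)^{\otimes3}$ is alternating. So the invariants here form $\Lambda^3\mathbb C^2=0$.

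*The space $H^0(N)$ is nonzero.* By the choice of $\kappa$, the affine factor in (3) is $V^0(\mathfrak g)$. Consider the two-dimensional space of $\mathfrak h$-invariants in
$$
\mathrm{span}\{\tilde y\otimes\bar z:\ y\in\mathfrak h,\ z\in\mathfrak g_{\bar1}\}\cong\mathbb C^3\otimes\mathbb C^3\otimes\mathbb C^2 .
$$
Let $x\in\mathfrak h$. The modes $\bar x_r$ with $r>0$ kill this space, because $\kappa(\mathfrak h,\mathfrak g_{\bar1})=0$. For $m>0$ we have $\tilde x_m\tilde y=0$ because the level is zero, and $\nu(x)_m\bar z=0$ for weight reasons. So $x_m$ kills it too. Thus $\dim H^0(N)\ge2$, and
$$
\dim H^1(N)=\dim H^0(N)+\dim H^2(N)\ge2 .
$$

Finally, for irrational $t$ the form $t\kappa$ falls under Theorem A(3), so its coset has the dimensions given in Corollary B. In each weight and each $\sigma$-eigenspace, the coset is the kernel of a matrix depending polynomially on $t$. Its dimension at $t=1$ is therefore at least the generic one. In weight $\frac32$ with $\sigma=-1$ it is strictly larger. So the formula of Corollary B fails. ∎

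### Proof of Theorem D(2)

Write $V'=V_s^{-\kappa}(\mathfrak h)$ and $\mathcal O=\mathcal O(\mathfrak h)$.

If (a) holds, then $V'\cong\mathcal O$, so $A\otimes V'$ is cofree. Lemma 3.1(4) and the isomorphism (1) give (b). Clearly (b) implies (c).

Suppose (a) fails. We show that (c) fails.

*Step 1: a module with $\mathcal H^1\neq0$.* Let $n>0$ be the least weight in which $\theta:V'\to\mathcal O$ is not bijective. Since the dimensions agree, $\theta:V'_n\to\mathcal O_n$ is not surjective. Let $E=(\mathcal O_n)^*$, placed in weight zero, with $L_+\mathfrak h$ acting trivially. Consider the weight-$n$ part of
$$
\theta\otimes1:K^\bullet(V'\otimes E)\to K^\bullet(\mathcal O\otimes E).
$$
It is bijective in positive degrees, since only the spaces $V'_j$ with $j<n$ occur there. The target is acyclic in weight $n$ by Lemma 3.1(3). Hence
$$
H^1K(V'\otimes E)_n\cong\operatorname{coker}\big((V'_n\otimes E)^{\mathfrak h}\to(\mathcal O_n\otimes E)^{\mathfrak h}\big).
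$$
The identity of $\mathcal O_n$ lies in $(\mathcal O_n\otimes E)^{\mathfrak h}$. It is not in the image, because $\theta$ is not surjective in weight $n$. Lemma 2.2, with $\kappa$ and $-\kappa$ exchanged, now gives $\mathcal H^1(\mathrm{Ind}^\kappa E)\ne0$.

*Step 2: realizing it in a vacuum module.* Let $\mathfrak g=\mathfrak h\ltimes E$, with $E$ an abelian ideal, and extend $\kappa$ by zero. The $V_s^\kappa(\mathfrak h)$-module $V_s^\kappa(\mathfrak g)$ is graded by the number of factors from $E$. Let $A$ be its direct summand of degree one.

Let $D$ be the odd derivation of $V_s^\kappa(\mathfrak g)$ with $D\bar x=x$ and $Dx=\partial\bar x$. By the PBW theorem, $A$ is the union of the submodules
$$
F_j=\mathrm{Ind}^\kappa\Big(\bigoplus_{i=0}^jD^i\bar E\Big),\qquad j\ge0 .
$$
Put $F_{-1}=0$. The derivations $D$ and $(G_{\mathfrak h})_{(0)}$ agree on $V_s^\kappa(\mathfrak h)$, so $D'=D-(G_{\mathfrak h})_{(0)}$ supercommutes with its action. The operator $(G_{\mathfrak h})_{(0)}$ preserves each $F_j$. Therefore $D'$ induces isomorphisms $F_j/F_{j-1}\to F_{j+1}/F_j$, and
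$$
A=\bigoplus_{j\ge0}D'^{\,j}F_0 .
$$
Up to shifts of parity and weight, $F_0$ is $\mathrm{Ind}^\kappa E$. It is a direct summand of $V_s^\kappa(\mathfrak g)$, so $\mathcal H^1(V_s^\kappa(\mathfrak g))\ne0$. ∎

## References

[ACKLS] T. Arakawa, T. Creutzig, A. Kontrec, A. Linshaw, V. Sopin, *Logarithmic minimal W-algebras of type D*, arXiv:2612.15601.

[CL] T. Creutzig, A. Linshaw, *Cosets of affine vertex algebras inside larger structures*, arXiv:1407.8512.

[CLNS] T. Creutzig, A. Linshaw, S. Nakatsuka, R. Sato, *Duality via convolution of W-algebras*, arXiv:2203.01843.

[CRS] T. Creutzig, P. Rønne, V. Schomerus, *N=2 superconformal symmetry in super coset models*, Phys. Rev. D 80 (2009).

[CSY] T. Creutzig, U. R. Suh, S. Yoon, *Supersymmetric semi-infinite cohomology and N=2 superconformal structures*, arXiv:2610.04434.

[FGZ] I. Frenkel, H. Garland, G. Zuckerman, *Semi-infinite cohomology and string theory*, Proc. Natl. Acad. Sci. USA 83 (1986).

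[FS] J. Figueroa-O'Farrill, S. Stanciu, *Nonreductive WZW models and their CFTs, II: N=1 and N=2 cosets*, arXiv:hep-th/9605111.

[GK] M. Gorelik, V. Kac, *On simplicity of vacuum modules*, Adv. Math. 211 (2007), arXiv:math-ph/0606002.

[HR] S. Hwang, H. Rhedin, *The BRST formulation of G/H WZNW models*, arXiv:hep-th/9305174.

[KS] Y. Kazama, H. Suzuki, *New N=2 superconformal field theories and superstring compactification*, Nucl. Phys. B 321 (1989).

[KT] V. Kac, I. Todorov, *Superconformal current algebras and their unitary representations*, Comm. Math. Phys. 102 (1985).

[V] A. Voronov, *Semi-infinite induction and Wakimoto modules*, arXiv:q-alg/9704020.
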